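\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newenvironment{sciabstract}{\begin{quote} \bf}{\end{quote}}
\renewcommand\refname{References and Notes}

\title{Can the Fragility of a Liquid Be Read \\ from the Surface of its Glass?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
The fragility of a supercooled liquid measures how steeply its viscosity rises near the glass transition. Several properties of the cold glass correlate with it, notably the temperature dependence of the non-ergodicity factor, but these correlations contain fitted constants and have exceptions. We derive a relation with no fitted constant, which becomes exact for slow cooling and needs no model of structural relaxation. It involves the wavevector dependence of the non-ergodicity factor of the surface modes. The roughness frozen into a melt-formed surface is a Laplace transform of the history of the liquid. Given the surface tension, the density and the cooling program, one cold sample therefore determines the whole equilibrium viscosity curve, and three points of its spectrum give the fragility with a bounded error. Two samples with suitably different cooling programs determine the kinematic viscosity, and its fragility, without any measurement on the liquid.
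\end{sciabstract}

A liquid that escapes crystallization eventually becomes too viscous to flow on laboratory time scales. The glass transition temperature $T_g$ is conventionally placed where the shear viscosity $\eta$ reaches $10^{12}$ Pa\,s. Materials are then ranked by their fragility \cite{angell}, the value at $T_g$ of the steepness index
$$
m(T)=-\frac{d\log_{10}\eta}{d\ln T}.
$$
Scopigno, Ruocco, Sette and Monaco \cite{srsm} asked whether this number can be recovered from the glass, far below $T_g$. They wrote the long-wavelength non-ergodicity factor, i.e.\ the elastic fraction of the scattered intensity, as
\begin{equation}
f(Q,T)=\frac{1}{1+\alpha\,T/T_g},
\label{f}
\end{equation}
and found $m\simeq135\,\alpha$ in ten glasses. Since then: i) $\alpha$ has been identified with the ratio of the vibrational to the relaxational compressibility, and found to level off at high fragility, so that o-terphenyl and polystyrene have $\alpha=0.54$ and $0.55$ but $m=81$ and $139$ \cite{bw}; ii) the correlation has been tested under pressure \cite{niss}, corrected for secondary relaxations \cite{scr}, and used to estimate viscosities below $T_g$ \cite{pogna}; iii) a further correlation has been proposed with the Poisson ratio \cite{ns}, although it is disputed \cite{yj}. All these relations are empirical, and a recent review notes how little theory supports correlations of this kind \cite{review}. The fragility can also be obtained from the shift of the fictive temperature with the cooling rate \cite{moyn,bagchi}, but this takes a series of glasses and relies on a phenomenology of structural relaxation. To our knowledge, no formula for $m$ in terms of measurements on one cold glass has been derived from the equations of motion of the liquid.

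We show that such a formula exists if Eq.~(\ref{f}) is applied to the surface of the glass. Bulk density fluctuations of all long wavelengths freeze together with the structure, so that their $\alpha$ records a single state of the liquid. Capillary waves relax at a rate proportional to $Q/\eta$. The long ones freeze one after the other while the liquid is \emph{still in equilibrium}, and each records a different point of the viscosity curve. As a consequence, the surface parameter obeys
\begin{equation}
\alpha(Q)\propto Q^{1+\nu},\qquad m\simeq\frac{a}{\nu\ln10},
\label{lead}
\end{equation}
where $\nu$ is a slowly varying exponent and $a$ is a static coefficient, equal to one when the surface tension and density do not depend on temperature. We give the exact form of this law, bound its corrections, and show how $a$ can itself be obtained from glasses. The work is theoretical and rests on linear fluctuating hydrodynamics.

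J\"ackle and Kawasaki \cite{jk} recognized that a melt-formed surface carries frozen capillary waves, and these have been measured by atomic force microscopy \cite{sarlat,bresson}. The data are usually described with one freezing temperature, although it has been noted that long waves should freeze first \cite{sphere}. Let $h_Q$ be the Fourier amplitude of the height, normalized to unit area, and let $\Theta(Q)=Q^2\langle|h_Q|^2\rangle$ be the frozen spectrum. The harmonic vibrations of an elastic half-space, with plane-strain modulus $E^*$, add $2k_BTQ/E^*$ to this quantity. The elastic fraction has therefore the form of Eq.~(\ref{f}), with
\begin{equation}
\alpha(Q)=\frac{2k_BT_g\,Q}{E^*\,\Theta(Q)}.
\label{alpha}
\end{equation}
A single freezing temperature would make $\Theta$ constant. The exponent $\nu=-d\ln\Theta/d\ln Q$ measures the departure from that picture, and does not involve $E^*$.

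To calculate $\Theta$, we consider a melt equilibrated at $T_0$ and cooled uniformly to $T_s\ll T_g$ at a rate $q(T)=-dT/dt$. The sample is free to contract, and $\lambda(T)$ is its linear size relative to that of the cold glass. In a viscous liquid of surface tension $\gamma$, a capillary wave has the variance $k_BT/\gamma Q^2$ and decays at the rate $\gamma Q/2\eta$ \cite{mullins}. When lengths are referred to the cold glass (see the supporting material, S1), these two facts give
\begin{equation}
\frac{d\Theta}{dt}=-Qv\,(\Theta-\theta),\qquad
\theta(T)=\frac{k_BT}{\gamma\lambda^2},\qquad
v(T)=\frac{\gamma}{\eta\lambda}.
\label{ode}
\end{equation}
We assume that $\theta$ is smooth and increasing, so that $a=d\ln\theta/d\ln T>0$. The velocity $v$ defines a length,
\begin{equation}
u(T)=\int_{T_s}^{T}\frac{v(T')}{q(T')}\,dT',
\label{u}
\end{equation}
which measures the flow still to come when the liquid passes through $T$. With $u$ in place of time, Eq.~(\ref{ode}) integrates to
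\begin{equation}
\Theta(Q)=\int_0^\infty Q\,e^{-Qu}\,\theta(u)\,du,
\label{laplace}
\end{equation}
where $\theta(u)=\theta(T_0)$ for $u>u(T_0)$. The mode $Q$ thus remembers the temperature at which $u\sim1/Q$. Such a change of clock is familiar from the material time of glasses \cite{nara} and from the closure temperature of minerals \cite{dodson}. It has also been used to compute wavevector-dependent fictive temperatures within a microscopic theory \cite{nescgle}. What distinguishes Eq.~(\ref{laplace}) is that its clock runs on the equilibrium viscosity alone, so that the relation can be inverted for $\eta$.

A real liquid is viscoelastic, falls out of equilibrium and ages, and none of this appears in Eq.~(\ref{ode}). In S2 we allow for an arbitrary aging memory kernel, and for a non-equilibrium viscosity and noise. We prove that the actual spectrum $\hat\Theta$ satisfies
\begin{equation}
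|\hat\Theta(Q)-\Theta(Q)|\le\theta_{\max}\,Q\,(10\,\ell_1+\ell_2),
\label{bound}
\end{equation}
where $\theta_{\max}$ is an upper bound on $\theta$ and on its non-equilibrium counterpart. The length $\ell_1$ measures the recoverable deformation, and $\ell_2$ the flow that takes place out of equilibrium. Their natural scale is $\gamma/G$, with $G$ the shear modulus, which is about $0.01$ nm in silica. If the cooling is slowed at fixed $Q/q$, the right-hand side of Eq.~(\ref{laplace}) does not change, whereas that of Eq.~(\ref{bound}) tends to zero. In this limit Eq.~(\ref{laplace}) is exact, whatever the details of the structural arrest.

A Laplace transform is fixed by its values on any interval. The spectrum in any finite window of $Q$ therefore determines the function $g(s)=\theta(u=e^s)$, through the inversion formula recalled in S3. Differentiating Eq.~(\ref{u}), we obtain the equilibrium viscosity at the temperature where $\theta(T)=g(s)$:
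\begin{equation}
\eta\,\lambda^3=\frac{k_BT^2}{a\,q}\,\frac{e^{-s}g'(s)}{g(s)^2}.
\label{eta}
\end{equation}
One more derivative gives our main result,
\begin{equation}
m(T)\ln10=a\,\Phi+2(a-1)+\frac{d\ln(aq)}{d\ln T}+\beta T,
\qquad
\Phi=\frac{g\,(g'-g'')}{g'^{\,2}},
\label{main}
\end{equation}
where $\beta$ is the volume expansion coefficient of the liquid. The number $\Phi$ is a property of the cold glass, and is insensitive to the normalization of its spectrum. For ordinary cooling programs the last three terms are of order one, while $m\ln10$ lies between about 40 and 400. At constant $\gamma$, density and cooling rate, the result is simply $m=\Phi/\ln10$. No form has been assumed for $\eta(T)$.

Inverting a Laplace transform amplifies noise, but a full inversion is not needed to obtain $m$. Let $Q=e^{-C}/u(T)$, where $C=0.577\ldots$ is Euler's constant. Let $\Theta_-$, $\Theta_0$ and $\Theta_+$ be the values measured at $Q/e$, $Q$ and $eQ$, and form
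\begin{equation}
\hat\Phi=\frac{2\,\Theta_0\,(4\Theta_0-\Theta_--3\Theta_+)}{(\Theta_--\Theta_+)^2}.
\label{three}
\end{equation}
We prove in S4 that
\begin{equation}
\left|\hat\Phi/\Phi-1\right|\le\frac{12}{L^2}+6r .
\label{err}
\end{equation}
Here $L\ge30$ is the range of $s$ over which $g$ varies, as defined by Eq.~(\ref{smooth}). The number $r\le0.01$ is the error on the three values in units of $g'\simeq\nu\Theta$, and includes the correction (\ref{bound}). As an example, take the Vogel--Fulcher law with a quadratic prefactor, $\eta\propto(T-T_V)^2\exp[B/(T-T_V)]$, at constant $\gamma$, $\lambda$ and $q$. Then $L=B/(T-T_V)-5$. The exponent $B/(T_g-T_V)$ is fixed near 39 by the seventeen decades that separate the viscosity at $T_g$ from its high-temperature limit. Hence $12/L^2\simeq1\%$, \emph{for strong and fragile liquids alike}. Dropping the curvature $g''/g'$, which is about 5\% in this example, and the terms of order one in Eq.~(\ref{main}) leads back to Eq.~(\ref{lead}). The viscosity to which a given $Q$ refers follows from Eq.~(\ref{eta}).

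We now examine the coefficient $a$, the only liquid property on which the leading term depends. It is static and involves no slow relaxation, but the spectrum of one sample cannot supply it. To see this, note that $v=k_BT/(\theta\,\eta\lambda^3)$. Choose a temperature $T_1$ and a number $0<c<1$, and consider a second liquid which at $\tilde T=T_1+c\,(T-T_1)$ has the same $\theta$ as the first has at $T$, with $\eta\lambda^3$ multiplied by $c\tilde T/T$. At the same constant cooling rate the two liquids have the same $\theta(u)$, and hence the same spectrum. Yet their values of $1-d\ln(\eta\lambda^3)/d\ln T$ at $T_1$ differ by the arbitrary factor $c$.

A second sample removes this freedom. Suppose that two glasses are made with known programs $q_1(T)$ and $q_2(T)$, whose ratio is strictly monotonic; linear and radiative cooling are an example. Each spectrum gives a function $u_j(\theta)$, and by Eq.~(\ref{u})
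\begin{equation}
\frac{du_1/d\theta}{du_2/d\theta}=\frac{q_2(T)}{q_1(T)}.
\label{two}
\end{equation}
The left-hand side is known as a function of $\theta$, and the right-hand side is an invertible function of $T$. This fixes $\theta(T)$, hence $a$, and Eq.~(\ref{eta}) then gives $\eta\lambda^3$. The latter is the kinematic viscosity multiplied by the density of the glass. Its steepness differs from $m$ by $\beta T/\ln10$, typically less than $0.1$. Both $T_g$ and the fragility are in this way determined from measurements made only at low temperature.

The size of the effect is given in Table~\ref{tab}: the spectrum falls by a fraction of about $a/m$ per decade of $Q$. For silica, with $\gamma=0.3$ N/m, $T_g=1450$ K, $m=28$ and $q=1$ K/h, we estimate $u(T_g)\simeq\gamma T_g/(\eta q\,m\ln10)=24$ nm. The waves that freeze at $T_g$ then have a wavelength of about $0.3\,\mu$m, and the natural measure of the viscoelastic correction, $Q\gamma/(G\nu)$, is $1.5\%$. The bound (\ref{bound}), with its worst-case constants, guarantees such accuracy only for considerably slower cooling. Whether the limit has been reached can be tested directly, because spectra obtained at different constant rates must then collapse as functions of $Q/q$.

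The measurement is demanding. Detecting the slope requires amplitudes accurate to a fraction of a percent, and reaching 1\% on $m$ through Eq.~(\ref{err}) requires a few parts in $10^5$. The surface must be clean, uncrystallized and formed without drawing, which modifies the spectrum \cite{bresson}. Wavelengths must be small compared with the sample thickness and with the millimetric scale at which gravity matters. Fragile liquids need slower cooling than strong ones. So do molecular glasses with fast surface diffusion \cite{zhu}, and polymers, for which the steepness obtained is that of the viscosity and not of the segmental relaxation.

In conclusion, the fragility of a liquid is stored in its glass in a form that can be derived and inverted. The empirical relation $m\simeq135\,\alpha$, which we have not attempted to derive, uses the value of the non-ergodicity parameter in the bulk. Equation~(\ref{main}) uses its wavevector dependence at the surface. It has no adjustable constant, does not level off at high fragility, and returns the steepness at every temperature at which the cooling liquid was in equilibrium. Composition fluctuations in mixtures obey an equation of the same form, with $Qv$ replaced by $2Q^2D$ \cite{cook}. It would be interesting to see whether small-angle scattering can recover the interdiffusion coefficient $D(T)$ from the bulk of a glass in the same way.

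\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline\hline
Sample & $m$ & $\nu/a$ & fall of $\Theta$ per decade, divided by $a$\\ \hline
BeF$_2$ & 20 & 0.022 & 5.0\%\\
silica & 28 & 0.016 & 3.6\%\\
glycerol & 53 & 0.0082 & 1.9\%\\
o-terphenyl & 81 & 0.0054 & 1.2\%\\ \hline\hline
\end{tabular}
\caption{Leading-order predictions of Eq.~(\ref{lead}) for the waves that freeze at $T_g$. The fragilities are from Ref.~\cite{srsm}. The last two columns are calculated, not measured.}
\label{tab}
\end{table}

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supporting Material}

\paragraph{S1. The viscous surface.}
Free thermal contraction is isotropic. It creates no shear stress and carries the surface along affinely. With $h_Q=A^{-1/2}\int h\,e^{-i\mathbf{Q}\cdot\mathbf{r}}d^2r$, a mode of wavevector $Q$ and amplitude $h_Q$ in the cold glass corresponds at temperature $T$ to a wavevector $Q/\lambda$ and an amplitude $\lambda^2h_Q$. (Samples of different final density are first rescaled to a common one.) Equipartition reads $\lambda^4\langle|h_Q|^2\rangle=k_BT\lambda^2/\gamma Q^2$, and the amplitude decays at the rate $\gamma Q/2\eta\lambda$. The variable $x=Qh_Q$ therefore obeys
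\begin{equation}
dx=-\tfrac12Qv\,x\,dt+\sqrt{Qv\theta}\,dW,\qquad\langle|dW|^2\rangle=dt,
\end{equation}
and its variance obeys Eq.~(\ref{ode}). We hold the liquid at $T_0$ for all $t<0$, and set $v=0$ after the end of the cooling. With $u(t)=\int_t^\infty v\,dt'$, we have $d(e^{-Qu}\Theta)/dt=Qv\theta\,e^{-Qu}$. Integration over $t$ gives Eq.~(\ref{laplace}).

\paragraph{S2. Viscoelasticity and aging.}
A normal pressure $p_Q$ displaces the surface of a viscoelastic half-space by
$$
h_Q=-\frac{p_Q}{2Q}\left[\frac1{G(\omega)}+\frac1{K(\omega)+G(\omega)/3}\right],
$$
where $K$ is the bulk modulus. The only part of the bracket that diverges as $\omega\to0$ is the flow term $1/i\omega\eta$. The rest is a finite, recoverable compliance $J$. The capillary pressure is $p_Q=\gamma Q^2h_Q$, and the fluctuation-dissipation theorem assigns independent noises to the two parts. We retain this structure out of equilibrium, but let all coefficients depend on time in an arbitrary way:
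\begin{equation}
\begin{gathered}
x=x_v+x_r,\qquad dx_v=-\tfrac12Q\hat v\,x\,dt+\sqrt{Q\hat w}\,dW,\\
x_r(t)=-\int_{-\infty}^tR(t,t')\,x(t')\,dt'+\zeta(t).
\end{gathered}
\end{equation}
The kernel $R$ may contain an instantaneous term. The noise $\zeta$ has zero mean and is independent of $W$. The coefficients $\hat v$ and $\hat w$ are constant and positive for $t<0$. We assume that at all times
\begin{equation}
\int|R(t,t')|\,dt'\le\epsilon,\qquad
\langle|\zeta|^2\rangle\le\epsilon\,\theta_{\max},\qquad
0\le\hat w\le\theta_{\max}\hat v,
\end{equation}
with $\epsilon=Q\ell_1\le1/20$. In equilibrium these conditions hold with $\ell_1$ of order $\gamma J$. We define
\begin{equation}
\ell_2=\int e^{-Qu(t)}\left(|\hat v-v|+\frac{|\hat w-v\theta|}{\theta_{\max}}\right)dt .
\end{equation}

First let $x^0$ be the solution with $x_r=0$. Its variance satisfies $d\Theta^0/dt=-Q\hat v\,\Theta^0+Q\hat w$, so that $0\le\Theta^0\le\theta_{\max}$. The difference from the solution of Eq.~(\ref{ode}) obeys
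$$
\frac{d}{dt}(\Theta^0-\Theta)=-Qv\,(\Theta^0-\Theta)-Q(\hat v-v)\,\Theta^0+Q(\hat w-v\theta).
$$
Integrating with the factor $e^{-Qu}$ gives $|\Theta^0-\Theta|\le\theta_{\max}Q\ell_2$ at the time of measurement.

Next we restore $x_r$, using the norm $\|x\|=\sup_t\langle|x(t)|^2\rangle^{1/2}$. The operator
$$
(\mathcal Gy)(t)=\int_{-\infty}^t\tfrac12Q\hat v(t')\,\exp\Big[-\tfrac12Q\int_{t'}^t\hat v\Big]\,y(t')\,dt'
$$
has norm at most one, because its kernel is non-negative and integrates to one. Since $x_v=x^0-\mathcal Gx_r$, we have
$$
(1+\mathcal A)\,x=x^0+(1-\mathcal G)\zeta,\qquad
\mathcal A=(1-\mathcal G)R,\qquad\|\mathcal A\|\le2\epsilon .
$$
The unique bounded solution is the sum of two independent terms, $x^W=(1+\mathcal A)^{-1}x^0$ and $x^\zeta=(1+\mathcal A)^{-1}(1-\mathcal G)\zeta$. The geometric series gives
$$
\|x^W-x^0\|\le\frac{2\epsilon\sqrt{\theta_{\max}}}{1-2\epsilon},\qquad
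\|x^\zeta\|^2\le\frac{4\epsilon\,\theta_{\max}}{(1-2\epsilon)^2}.
$$
The two variances add, so that $\hat\Theta=\langle|x|^2\rangle$ satisfies
$$
|\hat\Theta-\Theta^0|\le\theta_{\max}\left[\frac{1+4\epsilon}{(1-2\epsilon)^2}-1\right]\le10\,\epsilon\,\theta_{\max}.
$$
This proves Eq.~(\ref{bound}). The vibrations present at the time of measurement are included in $\hat\Theta$, and contribute at order $\epsilon\theta_{\max}$.

For the slow-cooling limit, put $q=q_0\bar q(T)$, with $\bar q$ bounded below by a positive constant, and let $q_0\to0$ at fixed $Q/q_0$. The product $Qu(T)$, and hence Eq.~(\ref{laplace}), is unchanged. We assume that $\ell_1$ and $\hat v$ stay bounded, and that a liquid cooled slowly enough is in equilibrium, i.e.\ that $\hat v\to v$ and $\hat w\to v\theta$ at each fixed $T$. Surface diffusion and evaporation--condensation are allowed, since they add to $\hat v$ terms of order $Q^3$ and $Q$ \cite{mullins}. Then $Q\ell_1\to0$. During the cooling $Q\,dt=-(Q/q_0)\,dT/\bar q$, so that this stage contributes to $Q\ell_2$ an amount that vanishes by dominated convergence. The contribution of the initial hold vanishes because $\int_{-\infty}^0Qe^{-Qu}dt\le1/v(T_0)$. Storage for a fixed time contributes $O(Q)$. Hence $\hat\Theta\to\Theta$.

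\paragraph{S3. Inversion.}
The function $\Theta(Q)/Q$ is the Laplace transform of the bounded continuous function $\theta(u)$. It is analytic for $\mathrm{Re}\,Q>0$, and is thus fixed by its values on any real interval. For such functions the Post--Widder theorem \cite{widder} states that, for $u>0$,
\begin{equation}
\theta(u)=\lim_{k\to\infty}\frac{(-1)^k}{k!}\,Q^{k+1}\frac{d^k}{dQ^k}\frac{\Theta(Q)}{Q}\bigg|_{Q=k/u}.
\end{equation}
For $T_s<T<T_0$, wherever the viscosity is finite, Eq.~(\ref{u}) gives $v=q\,e^s\,ds/dT$. Differentiating $g(s)=\theta(T)$ gives $ds/d\ln T=ag/g'$. Substitution in $\eta\lambda^3=k_BT/\theta v$ yields Eq.~(\ref{eta}). Its logarithmic derivative is
$$
-\frac{d\ln(\eta\lambda^3)}{d\ln T}=\frac{ag}{g'}\left(1-\frac{g''}{g'}\right)+2a-2+\frac{d\ln(aq)}{d\ln T}.
$$
Since $d\ln\lambda^3/d\ln T=\beta T$, this is Eq.~(\ref{main}).

\paragraph{S4. The three-point formula.}
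Let $\sigma=\ln u(T)=-\ln Q-C$. We assume that, for some $L\ge30$ and all $s\le\sigma+5$,
\begin{equation}
|g^{(k+1)}(s)|\le\frac{(k+1)!}{L^k}\,g'(s)\quad(k=1,2,3),
\qquad 0<g'(\sigma)\le\frac{g(\sigma)}{L}.
\label{smooth}
\end{equation}
For the Vogel--Fulcher example of the text, with $T_s\le T_V$, one has $u\propto\exp[-B/(T-T_V)]$ and $g\propto T_V+B/(s_\infty-s)$ for a constant $s_\infty$. Equation~(\ref{smooth}) then holds with $L=s_\infty-\sigma-5$, provided that $u(T_0)>e^{\sigma+5}$.

Suppose that each of the three measured values differs from Eq.~(\ref{laplace}) by at most $\Delta$, and that
$$
r=\frac{\Delta+10^{-12}\theta_{\max}}{g'(\sigma)}\le0.01 .
$$
Define $D_0=\Theta_0$, $D_1=(\Theta_--\Theta_+)/2$ and $D_2=\Theta_--2\Theta_0+\Theta_+$, so that $\hat\Phi=(D_0/D_1)(1-D_2/D_1)$.

Equation~(\ref{laplace}) can be written $\Theta=\langle g(\sigma+Y)\rangle$, where $e^{Y-C}$ is an exponential random variable of unit mean. Thus $\langle Y\rangle=0$, $\langle Y^2\rangle=\pi^2/6$ and $\langle e^{tY}\rangle=e^{Ct}\Gamma(1+t)$. The event $Y>3.9$ has probability below $10^{-12}$, and on it $Y$ has a conditional mean below 4. On this event we replace $Y$ by that mean, and call the result $\tilde Y$. Each value of $\Theta$ changes by less than $10^{-12}\theta_{\max}$. The mean remains zero, and by Jensen's inequality the average of a convex function does not increase.

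Finite differences are averages of derivatives. Therefore $D_k$ equals $\langle g^{(k)}(\sigma+\tilde Y+V_k)\rangle$ to within $c_k\,r\,g'(\sigma)$, with $c_0=c_1=1$ and $c_2=4$. Here $V_0=0$, while $V_1$ and $V_2$ are independent of $Y$, with uniform and triangular distributions on $[-1,1]$. All arguments of $g$ are at most $\sigma+5$.

Put $\delta=2/L\le1/15$. Equation~(\ref{smooth}) gives $g'(\sigma+y)\le g'(\sigma)e^{\delta|y|}$. We expand $g^{(k)}$ about $\sigma$ to first order, with the integral remainder. The linear term averages to zero, and
\begin{equation}
\frac{|D_k-g^{(k)}(\sigma)|}{g'(\sigma)}\le\frac{(k+2)!}{L^{k+1}}\,\kappa+c_kr,
\qquad
\kappa=\frac{\langle e^{\delta|X|}-1-\delta|X|\rangle}{\delta^2},
\label{Dk}
\end{equation}
where $X=Y+V_k$. To bound $\kappa$, we compare the cubic and higher terms with their values at $\delta=1/2$, and use $e^z-1-z\le2\cosh z-2$:
$$
\kappa\le\tfrac12\langle X^2\rangle+8\delta\,\big\langle2\cosh(X/2)-2-X^2/8\big\rangle .
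$$
Now $\pi^2/6\le\langle X^2\rangle\le\pi^2/6+1/3$, and
$$
\langle2\cosh(X/2)\rangle\le\left[e^{C/2}\,\Gamma(\tfrac32)+e^{-C/2}\,\Gamma(\tfrac12)\right]2\sinh\tfrac12<2.617 .
$$
It follows that $\kappa<1.21$.

Let $e_0$, $e_1$ and $e_2$ be the relative errors of $D_0$, $D_1$ and $1-D_2/D_1$, with respect to $g$, $g'$ and $1-g''/g'$ at $\sigma$. From Eqs.~(\ref{smooth}) and (\ref{Dk}),
$$
e_0\le\frac{2.42}{L^2}+\frac rL,\qquad
e_1\le\frac{7.26}{L^2}+r<0.0181,
$$
$$
e_2\le\frac{29.04/L^3+4r+\delta e_1}{(1-e_1)(1-\delta)}\le\frac{1.59}{L^2}+4.44\,r<0.047 .
$$
Finally,
$$
\left|\hat\Phi/\Phi-1\right|\le\frac{e_0+e_1+e_2+e_0e_2}{1-e_1}\le\frac{12}{L^2}+6r,
$$
which is Eq.~(\ref{err}).

\end{document}
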